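# Sharp Sums over Histories and the Classical Limit of Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

## I. Introduction

This paper concerns one step in Hartle's quantum mechanics of spacetime [1]: the passage from a sum over all histories to probabilities for classical ones. In that framework an alternative is a class of paths, and its amplitude is a sum over exactly the paths in the class. The chief application [1, Sec. IX] is the formula

$$D(\gamma',\beta';\gamma,\beta)\approx\delta_{\gamma'\gamma}\,|A_\gamma|^2\,\mathcal F_\gamma\,D^M_\gamma(\beta',\beta).\tag{1.1}$$

Here $\gamma$ labels coarse-grained geometries, $\beta$ labels matter alternatives, $A$ is the WKB prefactor of the initial wave function, and $D^M_\gamma$ is the decoherence functional of matter on a classical spacetime.

Three things were left open. The decoherence of the geometries was assumed. The restricted path integrals were evaluated formally. The factor $\mathcal F_\gamma$ was only conjectured to be the velocity that appears in Vilenkin's flux rule [2].

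Later work gave reason to doubt that sharp classes of paths have a classical limit at all. A sum over the paths that avoid a region describes reflection from that region, however small $\hbar$ is. Halliwell and Yearsley [3] identified this Zeno effect as a general obstacle. In cosmology the restricted sums have accordingly been replaced by other operators. Halliwell and Thorwart [4] began with classes defined by the time spent in a region, and then modified them to satisfy the constraint. Halliwell [5] used the $S$-matrix of an absorbing potential, and argued for decoherence and the flux rule in a WKB approximation.

The closest work on unmodified sums is non-relativistic. Bosse and Hartle [6] found the classical limit for time averages of position of a free particle and an oscillator, and gave a formal argument for other systems. Sokolovski [7] developed the Fourier representation of such sums, and held that a meter is needed to remove their interference. We know of no proof of (1.1) for sharp classes of paths.

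We shall prove (1.1), including the decoherence, for minisuperspace models with finitely many matter states. The classes are sharp partitions by the values of any finite number of reparametrization invariant integrals along the path. No environment, meter, absorbing potential or monotonic clock is introduced. The classical histories may bounce, recollapse and form caustics.

The result holds for most placements of the walls between the classes. For one functional, and along a geometric sequence of values of $\hbar$, the exceptional placements have Hausdorff dimension zero. In general we must also exclude a small fraction of the values of the cosmological constant in a window of width of order $\hbar$. An explicit inequality on the potential removes this second qualification.

Section II introduces the method for non-relativistic systems. Section III constructs the decoherence functional in minisuperspace. Section IV states the semiclassical theorem, and Section V proves it.

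## II. Sharp Coarse Grainings of Non-Relativistic Paths

### A. Class Operators

Partition paths by the values of $F_j=\int_0^{t_f}f_j(q(t),t)\,dt$, $j=1,\dots,k$. Let $B\subset\mathbb R^k$ be a bounded Borel set, and consider the class $F\in B+a$. The vector $a$ fixes the placement of the cell.

Put $\tilde e_B(\mu)=\int_Be^{i\mu\cdot y}dy$. For a bounded measurable function $g$ with values in a Hilbert space, write

$$g_B(a)=(2\pi)^{-k}\int d\mu\;\tilde e_B(\mu)\,e^{i\mu\cdot a}g(\mu).\tag{2.1}$$

The prescription of [1, Sec. V.4] for the class operator is

$$C_{B+a}\psi=(U\psi)_B(a),\qquad U(\mu)=\mathbf T\exp\Big(-i\int_0^{t_f}\mu\cdot f(t)\,dt\Big).\tag{2.2}$$

We take the Heisenberg operators $f_j(t)$ to be bounded and strongly continuous.

The integral (2.1) need not converge absolutely. Moreover, at $|\mu|\sim1/\hbar$ the term $\mu\cdot f$ changes the classical motion, which is the source of Zeno reflection. But $U(\mu)$ is unitary for every $\mu$, and that is all we shall need to know at large $\mu$. Plancherel's theorem defines $g_B(a)$ for almost every $a$, with

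$$\int\|g_B(a)\|^2da=(2\pi)^{-k}\int|\tilde e_B(\mu)|^2\,\|g(\mu)\|^2d\mu.\tag{2.3}$$

In [7] this identity normalizes the distribution of a pointer. Here there is no pointer, and each $a$ specifies a separate set of histories.

**Lemma 1.** *Suppose $\|g(\mu)\|^2\lesssim\min\{\hbar(1+|\mu|^2),1\}$, with $0<\hbar\le1$.*

*(a) If $B$ has finite perimeter, then $\int\|g_B\|^2da\lesssim\hbar^{1/2}\operatorname{Per}B+\hbar|B|$.*

*(b) Let $k=1$ and let $B$ be an interval. Read (2.1) as the limit of integrals over $|\mu|<2^j$. For any bounded $g$, this limit exists outside a set of $a$ of Hausdorff dimension zero. If $0<s\le1$ and a measure $\nu$ satisfies $\nu(I)\le|I|^s$ for all intervals $I$, then $\int\|g_B\|^2d\nu\lesssim\hbar^{s/2}$.*

*Proof.* (a) Let $y$ be a centered Gaussian vector of covariance $\hbar$ times the identity. Then

$$\min\{\hbar|\mu|^2,1\}\lesssim1-e^{-\hbar|\mu|^2/2}=\tfrac12\,\mathbb E\,|1-e^{i\mu\cdot y}|^2.$$

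By Plancherel's theorem,

$$(2\pi)^{-k}\int|\tilde e_B|^2\,|1-e^{i\mu\cdot y}|^2d\mu=|B\,\triangle\,(B+y)|\le|y|\operatorname{Per}B.$$

Insert these in (2.3).

(b) Let $G_j$ be the part of (2.1) from $2^{j-1}\le|\mu|<2^j$, with $G_0$ the part from $|\mu|<1$. Put $M_j=\sup_{|\mu|<2^j}\|g\|$. Since $|\tilde e_B|\le\min\{|B|,2/|\mu|\}$, we have $\int\|G_j\|^2da\lesssim2^{-j}M_j^2$.

Now $G_j=G_j*\phi_j$, where $\phi_j=2^j\phi(2^j\,\cdot)$ for a fixed Schwartz function $\phi$. Also $\int|\phi_j(a-a')|\,d\nu(a)\lesssim2^{j(1-s)}$. The Cauchy–Schwarz inequality therefore gives

$$\|G_j\|_{L^2(\nu)}\lesssim2^{-js/2}M_j.$$

Thus the Borel set on which $\sum_j\|G_j(a)\|$ diverges is null for every such $\nu$. By Frostman's lemma [8], a Borel set of positive dimension carries a nonzero measure of this kind, so our set has dimension zero. Finally, $M_j\lesssim\min\{2^j\hbar^{1/2},1\}$ gives $\sum_j2^{-js/2}M_j\lesssim\hbar^{s/4}$. ∎

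### B. Time Slicing and Decoherence

Equation (2.2) is the continuum limit of a sharply restricted sum. Let the $f_j$ take finitely many values, as indicator functions of spacetime regions do. On $N$ time slices, add the chains of projections for which the Riemann sum for $F$ lies in $B+a$. The result is $(U_N\psi)_B(a)$, where $U_N$ is (2.2) with $f(t)$ replaced by a step function $f^N(t)$. If $U(t,\mu)$ is the evolution up to time $t$, Duhamel's formula gives

$$\|(U_N-U)\psi\|\le\int_0^{t_f}\|\mu\cdot(f^N(t)-f(t))\,U(t,\mu)\psi\|\,dt\longrightarrow0.$$

By (2.3) and dominated convergence, the sliced sums converge to (2.2) in $L^2(da)$.

The same method bounds interference in every state.

**Proposition 2.** *Let $k=1$, $\Phi(t)=\int_0^tf(t')\,dt'$, and $\kappa=\int_0^{t_f}\|[\Phi(t),f(t)]\|\,dt$. Let $P_B$ be the spectral projections of $\Phi(t_f)$. For every interval $B$ and unit vector $\psi$,*

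$$\int da\,\|C_{B+a}\psi-P_{B+a}\psi\|^2\le\frac{32}{3\pi}\sqrt\kappa.$$

*Proof.* The unitary $e^{-i\mu\Phi(t)}$ has generator $\mu\int_0^1e^{-i\theta\mu\Phi}f\,e^{i\theta\mu\Phi}d\theta$. This differs from $\mu f$ by at most $\tfrac12\mu^2\|[\Phi,f]\|$. Hence $\|U(\mu)-e^{-i\mu\Phi(t_f)}\|\le\min\{\kappa\mu^2/2,\,2\}$. Insert this and $|\tilde e_B|\le2/|\mu|$ in (2.3), and integrate. ∎

Projections onto disjoint ranges decohere exactly. For a particle, with the potential and $f$ smooth and bounded together with their derivatives, Egorov's theorem gives $\kappa=O(\hbar)$. This proves a mean-square form of the agreement proposed in [6].

## III. A Generalized Quantum Mechanics for Minisuperspace

### A. Fine-Grained Histories and Coarse Grainings

Let $Q=(z,x)\in\mathbb R\times\mathbb R^d$, where $z$ is the logarithm of the scale factor. We consider histories in the slab $z_-\le z\le z_+$, whose faces are $\sigma_\pm$. They may move forward and backward in $z$. Matter states lie in $\mathcal M=\mathbb C^n$. The constraint operator is

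$$H_0+\hbar\,(m+\lambda v),\qquad H_0=\tfrac12\big(\hbar^2\partial_z^2-\hbar^2\Delta_x+W(Q)\big).$$

The matter Hamiltonian $\hbar m(Q)$ is a Hermitian matrix. The functions $W$ and $v$ are real, with $v\ge v_0>0$. All coefficients are smooth and bounded, with bounded derivatives, in a neighborhood of the slab. No sign is assumed for $W$.

For a closed Friedmann universe with scalar fields, $W=-e^{4z}+e^{6z}V(x)$, with $V$ cut off at large fields. If $v=\tfrac12e^{6z}$, then $\hbar\lambda$ is a shift of the cosmological constant.

We partition the histories by the reparametrization invariant functionals

$$F_j=\int f_j\,d\tau,\qquad j=1,\dots,k,$$

where $d\tau$ is the lapse times the parameter interval. The $f_j(Q)$ are Hermitian matrices, as smooth as the other coefficients, and they vanish near the faces and outside the slab. Multiples of the identity distinguish geometries, for example by their four-volumes in given regions of minisuperspace. Other diagonal matrices distinguish histories of the matter configuration.

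As in [1, Sec. VII.6], weighting each history by $e^{-i\mu\cdot F}$ changes the constraint to

$$H_{\mu\lambda}=H_0+\hbar\mathcal V,\qquad\mathcal V=m+\lambda v+\mu\cdot f.\tag{3.1}$$

### B. Initial and Final Conditions

The integral over positive lapse gives the Feynman propagator, whose waves leave the region in which they are produced. We *define* the sum over histories by this boundary condition.

Fix a small $c_0>0$ and a smooth function $G$, bounded below by a positive constant, with $G(s)=s$ for $s\ge c_0$. On each face let $E$ be the Weyl quantization of $G(\xi^2+W)^{1/4}$, where $\xi$ is conjugate to $x$. For small $\hbar$ it is a positive, invertible, elliptic operator of order $1/2$. Split the Cauchy data of a wave function $u$ into the parts moving up and down in $z$:

$$u^{\uparrow}=\tfrac12(Eu+E^{-1}i\hbar\partial_zu),\qquad u^{\downarrow}=\tfrac12(Eu-E^{-1}i\hbar\partial_zu).$$

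The DeWitt norm is $\|u^\uparrow\|^2-\|u^\downarrow\|^2$. The incoming and outgoing data are

$$\operatorname{in}u=(u^\uparrow_-,u^\downarrow_+),\qquad\operatorname{out}u=(u^\uparrow_+,u^\downarrow_-).$$

Both lie in $\mathcal K=L^2(\mathbb R^d;\mathcal M)\oplus L^2(\mathbb R^d;\mathcal M)$.

The initial condition is a unit vector $\psi\in\mathcal K$ of incoming data. The final condition is indifference to the outgoing data. Unlike [1], we let each face serve as both entrance and exit, so that recollapsing histories are counted. The positive product on $\mathcal K$ is the analog of the induced product [9].

Integration by parts gives, for real $\mu$ and $\lambda$,

$$\langle\operatorname{out}y,\operatorname{out}u\rangle-\langle\operatorname{in}y,\operatorname{in}u\rangle=\frac i\hbar\big[(y,H_{\mu\lambda}u)-(H_{\mu\lambda}y,u)\big].\tag{3.2}$$

Round brackets denote the $L^2$ product on the slab. For $\eta\ge0$ it follows that

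$$\|\operatorname{out}u\|^2+2\eta\,(u,vu)=\|\operatorname{in}u\|^2-\frac2\hbar\operatorname{Im}(u,H_{\mu,\lambda-i\eta}u).\tag{3.3}$$

**Proposition 3.** *For real $\mu$ and $\operatorname{Im}\lambda\le0$, each $\psi\in\mathcal K$ is the incoming datum of exactly one solution of $H_{\mu\lambda}u=0$. The map $S(\mu,\lambda):\operatorname{in}u\mapsto\operatorname{out}u$ is a contraction, continuous in $(\mu,\lambda)$ and holomorphic in $\lambda$. It is unitary for real $\lambda$.*

This is the Krein space argument used to construct Feynman propagators [10], which we repeat for the slab.

*Proof.* The equation is a bounded perturbation of the Klein–Gordon equation on $H^{1/2}\times H^{-1/2}$. Its transfer matrix $M:(u_-^\uparrow,u_-^\downarrow)\mapsto(u_+^\uparrow,u_+^\downarrow)$ is therefore bounded, invertible and entire in $(\mu,\lambda)$. The boundary problem is uniquely solvable if the block $M_{22}$ is invertible.

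Equation (3.3) with $u_-^\uparrow=0$ gives $\|M_{22}b\|\ge\|b\|$ throughout $\operatorname{Im}\lambda\le0$. For real $\lambda$, (3.2) gives $M^\dagger JM=J$ with $J=\operatorname{diag}(1,-1)$, and hence $MJM^\dagger=J$. Thus

$$M_{22}M_{22}^\dagger=1+M_{21}M_{21}^\dagger,\qquad M_{11}M_{11}^\dagger=1+M_{12}M_{12}^\dagger,$$

so both blocks are onto. The uniform lower bound extends the invertibility of $M_{22}$ to $\operatorname{Im}\lambda\le0$ by the method of continuity.

By (3.3), $S$ is contractive, and it is isometric for real $\lambda$. In that case it is onto because $M_{11}$ is. ∎

### C. The Decoherence Functional

For real $\lambda$ we define, as in (2.2),

$$C_{B+a}\psi=\big(S(\cdot,\lambda)\psi\big)_B(a).$$

A coarse graining consists of disjoint bounded cells $B_1,\dots,B_N$ and their exterior, all displaced by $a$. Put $C_\alpha=C_{B_\alpha+a}$, and give the exterior the operator $C_0=S(0,\lambda)-\sum_{\alpha\ge1}C_\alpha$. The decoherence functional is

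$$D_a(\alpha',\alpha)=\langle C_\alpha\psi,C_{\alpha'}\psi\rangle.$$

It exists for almost every $a$. It is Hermitian and positive, it is additive under unions of cells, and its entries sum to $\|S(0,\lambda)\psi\|^2=1$. These are the axioms of [1, Sec. IV].

It also respects the constraint. Each $S(0,\lambda)^\dagger C_\alpha\psi$ is the incoming datum of an exact solution of the unmodified Wheeler–DeWitt equation.

## IV. Semiclassical Predictions

### A. The Classical Histories

Let $\Gamma$ consist of one copy of the $(x,\xi)$ phase space for each face. A point $\rho\in\Gamma$ with $\xi^2+W>0$ determines an inward trajectory of the constraint

$$h=\tfrac12(-p_z^2+\xi^2+W)=0.$$

Call $\rho$ *regular* if this trajectory next meets a face after a finite interval $\tau(\rho)$, and if $p_z^2>c_0$ at both entrance and exit. Regular points form an open set. Nothing is assumed about the other trajectories, which may be trapped.

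Let $K$ be a compact set of regular points. We assume that $\psi$ is *localized* in $K$. This means that $\psi-\hat\chi\psi=O(\hbar^\infty)$ in every Schwartz seminorm, whenever $\chi\in C_c^\infty$ equals one near $K$.

Along a regular trajectory, matter evolves with $m(Q(\tau))$. Section II then supplies a unitary $U_\rho(\mu)$ and matter class operators $C^\rho_{B+a}$ on that classical spacetime. Outside a fixed compact neighborhood of $K$ consisting of regular points, we put $U_\rho=1$.

Finally, let $\mathcal T:\mathcal K\to L^2(\Gamma;\mathcal M)$ be the isometric coherent state transform, so that $|\mathcal T\psi|^2$ is the Husimi distribution. We compare the exact branch with the one predicted by matter theory on classical spacetimes:

$$\mathcal E(a,\lambda)=\mathcal T\,S(0,\lambda)^\dagger C_{B+a}\psi-C^\rho_{B+a}\,(\mathcal T\psi)(\rho)\ \in L^2(\Gamma;\mathcal M).$$

### B. The Limit of the Branches

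**Theorem 4.** *Under these assumptions, the following hold for small $\hbar$.*

*(i) For every bounded $B$ of finite perimeter,*

$$\int_{-1}^1d\lambda\int_{\mathbb R^k}da\;\|\mathcal E(a,\lambda)\|^2\lesssim\hbar^{1/2}\operatorname{Per}B+\hbar\,|B|.$$

*(ii) If $k=1$, $B$ is an interval and $\nu$ is as in Lemma 1, then*

$$\int_{-1}^1d\lambda\int d\nu(a)\,\|\mathcal E(a,\lambda)\|^2\lesssim\hbar^{s/2}.$$

*Along $\hbar=2^{-j}$, the integral $\int_{-1}^1\|\mathcal E\|^2d\lambda$ tends to zero for all $a$ outside a set of Hausdorff dimension zero.*

*(iii) Suppose that for some $\ell,c>0$ and one choice of sign,*

$$\ell W\pm\partial_zW\ge c\quad\text{on the slab}.\tag{4.1}$$

*Then (i) and (ii) hold at every fixed $\lambda\in[-1,1]$, without integration over $\lambda$.*

Condition (4.1) allows turning points. For a recollapsing universe with massless scalar fields, $W=-e^{4z}$ and $2W-\partial_zW=2e^{4z}$. For $W=-e^{4z}+e^{6z}V$, the plus sign and a small $\ell$ work whenever $\inf e^{2z}V>2/3$. This includes the de Sitter bounce at $e^{2z}V=1$.

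### C. Decoherence and the Recovery of Matter Theory

Take cells $B_{\gamma\beta}=B_\gamma\times B_\beta$ of finite perimeter. The first factor refers to functionals of the geometry alone, whose classical values we call $F(\rho)$. Write $a=(a_1,a_2)$ correspondingly. For a matter state $\eta$, put

$$D^M_\rho(\beta',\beta;\eta)=\langle C^\rho_{B_\beta+a_2}\eta,\;C^\rho_{B_{\beta'}+a_2}\eta\rangle.$$

**Corollary 5.** *On any bounded set of placements $a$,*

$$D_a(\gamma',\beta';\gamma,\beta)=\delta_{\gamma'\gamma}\int_{F(\rho)\in B_\gamma+a_1}d\rho\;D^M_\rho\big(\beta',\beta;\mathcal T\psi(\rho)\big)+O(\hbar^{1/4}).\tag{4.2}$$

*The error is measured in $L^1(d\lambda\,da)$, or in $L^1(da)$ at each $\lambda$ under (4.1).*

*Suppose further that the incoming wave at the faces is a finite sum $\sum_jA_je^{i\varphi_j/\hbar}\eta_j$. Here the $\varphi_j$ solve the Hamilton–Jacobi equation, the $A_j$ are smooth, and the $\eta_j(x)$ are smooth unit vectors. Assume that $\rho_j(x)=(x,\nabla_x\varphi_j)$ lies in $K$ on the support of $A_j$, and that distinct terms on one face have distinct gradients almost everywhere. Normalize the total incoming flux to one. Then, in the same norm,*

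$$D_a(\gamma',\beta';\gamma,\beta)\to\delta_{\gamma'\gamma}\sum_j\int_{F(\rho_j(x))\in B_\gamma+a_1}dx\;|A_j|^2\,|\partial_z\varphi_j|\;D^M_{\rho_j(x)}(\beta',\beta;\eta_j).\tag{4.3}$$

*Proof.* The functionals of geometry factor out of $U_\rho$ as a phase. Hence $C^\rho_{B_{\gamma\beta}+a}$ is $C^\rho_{B_\beta+a_2}$ times the indicator of $F(\rho)\in B_\gamma+a_1$. Since $\mathcal TS(0,\lambda)^\dagger$ is an isometry, Theorem 4 and the Cauchy–Schwarz inequality give (4.2).

The WKB wave has incoming data $\sum_j|\partial_z\varphi_j|^{1/2}A_je^{i\varphi_j/\hbar}\eta_j+O(\hbar)$. The matrix measures $\mathcal T\psi\,(\mathcal T\psi)^\dagger d\rho$ therefore converge weakly to

$$\sum_j|A_j|^2\,|\partial_z\varphi_j|\,\eta_j\eta_j^\dagger\,\delta(\xi-\nabla_x\varphi_j)\,dx\,d\xi.$$

Cross terms vanish because the separate limits are mutually singular [11, Chs. 5, 13].

By (2.3) and dominated convergence, $\rho\mapsto C^\rho_{B+a}$ is continuous near $K$ with values in $L^2(da)$. Products of two such operators are thus continuous with values in $L^1(da)$, and we may pass to the weak limit. ∎

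Equation (4.3) is (1.1), with the Kronecker delta derived and $\mathcal F$ identified as $|\partial_z\varphi|$. Without matter alternatives it is the flux rule. The WKB form is needed only at the entrance, and (4.2) does not need it at all. The exterior class is controlled in the same way, since its error is minus the sum of the others.

By Chebyshev's inequality, the error in (4.2) exceeds $\hbar^{1/8}$ only on a set of $(\lambda,a)$ of measure $O(\hbar^{1/8})$.

### D. Discussion: The Zeno Effect

Let $f\ge0$ be positive exactly on a region $R$. The class "never enters $R$" is $F\le0$. Its wall lies exactly at the value shared by all paths that avoid $R$. This is the placement at which the reflection of [3] arises, and Theorem 4 says nothing about it. The theorem does cover classes defined by $F<a$ for typical small $a>0$. Taking $\hbar\to0$ first and $a\downarrow0$ afterwards gives the classical flux that misses $R$.

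Some exclusion of values of $\lambda$ is also to be expected, because a wave can tunnel resonantly into a trapped region. That trapping has little effect at most frequencies is known in Helmholtz scattering [12]. Lemma 7 below obtains what we need from unitarity and analyticity.

## V. Derivation of the Semiclassical Theorem

### A. Tools

Let $r=(1+|\mu|^2)^{1/2}$ and $\epsilon=\hbar r^2$. Until Section V.E we assume $\epsilon\le1$ and $|\lambda|\le1$.

Let $\Sigma$ be the class of matrix symbols with fixed compact support and $|\partial^\beta\Theta|\lesssim r^{|\beta|}$ for each multi-index $\beta$. We use these standard facts [11, Chs. 4, 11, 13].

1. If $\Theta\in\Sigma$, then $\hat\Theta$ is uniformly bounded. Its product in either order with a fixed pseudodifferential operator $\hat c$ has the Moyal expansion in powers of $\hbar r\le\hbar^{1/2}$. In particular, $\hat\Theta$ preserves localization, $\hat c\,\hat\Theta=\widehat{c\Theta}+O(\hbar r)$, and
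$$[H_0,\hat\Theta]=-i\hbar\,\widehat{X\Theta}+O(\hbar^2r^2),$$
where $X$ is the Hamiltonian vector field of $h$.

2. Over bounded times, unitary evolution carries localization along the classical flow (Egorov's theorem).

3. If $y$ is localized in a compact set, its restriction to a face has norm $\lesssim\hbar^{-1/2}\|y\|+O(\hbar^\infty)$. This is the Sobolev inequality in $z$.

4. For $\Theta,\Theta_1\in\Sigma$ on $\Gamma$, we have $\mathcal T^\dagger\Theta\mathcal T=\hat\Theta+O(\epsilon)$ and $\hat\Theta\hat\Theta_1=\widehat{\Theta\Theta_1}+O(\epsilon)$.

Expanding $(\mathcal T\hat\Theta-\Theta\mathcal T)^\dagger(\mathcal T\hat\Theta-\Theta\mathcal T)$ by fact 4 gives

$$\|\mathcal T\hat\Theta-\Theta\mathcal T\|\lesssim\epsilon^{1/2}.\tag{5.1}$$

### B. Approximate Solutions

Let $\hat U$ quantize $U_\rho(\mu)$, multiplied by a smooth cutoff equal to one near $K$.

**Lemma 6.** *There are Schwartz functions $w,\tilde w$ of norm $O(1)$ such that, on the slab,*

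$$\|H_{\mu\lambda}w\|+\|H_{0\lambda}\tilde w\|\lesssim\hbar\epsilon,$$

*and, with errors $O(\epsilon^{1/2})$,*

$$\operatorname{in}w=\psi,\qquad\operatorname{in}\tilde w=\hat U\psi,\qquad\operatorname{out}w=\operatorname{out}\tilde w.$$

*Proof.* The coefficients outside the slab are at our disposal. Continue them so that they are independent of $z$ beyond thin collars, with $z$-derivatives bounded independently of the thickness. The value of $p_z^2$ then changes little in a collar. Trajectories entering near $K$ therefore cross the slab only once.

*Step 1: a solution for $H_0$.* Treat the component of $\psi$ on $\sigma_-$. The other component is treated in the same way with $z$ reversed, and the results are added.

Let $\omega(z,x,\xi)$ be a bounded symbol, bounded below by a positive constant, equal to $(\xi^2+W)^{1/2}$ near the initial segments of the trajectories. Solve $i\hbar\partial_zy=\hat\omega y$ with $y(z_-)=\psi$. Put

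$$u_1=\chi(z)\,\widehat{\omega^{-1/2}}\,y,$$

where $\chi$ has small support and equals one near $z_-$.

Where $\chi=1$ we have $H_0u_1=O(\hbar^2)$. The leading term cancels because $\omega^2=\xi^2+W$. The next cancels because $\{\omega^2,\omega^{-1/2}\}=0$ and $2\omega\,\partial_z\omega^{-1/2}+\omega^{-1/2}\partial_z\omega=0$. Thus

$$H_0u_1=\hbar(g_++g_-)+O(\hbar^2).$$

The bounded vectors $g_\pm$ come from derivatives of $\chi$ inside and outside the slab, respectively. Also $\operatorname{in}u_1=\psi+O(\hbar)$.

Choose a compactly supported $\theta(\tau)$ that equals one from $\tau=0$ until after all the trajectories have left the slab. Put

$$u_2=-i\int_0^\infty\theta(\tau)\,e^{-i\tau H_0/\hbar}g_+\,d\tau,\qquad u=u_1+u_2.$$

Then $H_0u_2=-\hbar g_+-\hbar\int_0^\infty\theta'e^{-i\tau H_0/\hbar}g_+\,d\tau$. Hence $H_0u$ is $O(\hbar^2)$ apart from terms localized outside the closed slab.

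The function $u$ is localized in a compact union $Z$ of trajectory segments through $K$. The localization set of $u_1$ meets the faces only at entrance points, and that of $u_2$ only at exit points. Both satisfy $\|u_i\|\lesssim1$ and $\|H_0u_i\|\lesssim\hbar$.

*Step 2: transport.* On trajectories entering near $K$, solve

$$i\partial_\tau\Theta_\mu=\mathcal V\,\Theta_\mu,\qquad\Theta_\mu=1\ \text{at the entrance}.$$

Put $\Theta=\Theta_\mu$ and $\tilde\Theta=\Theta_0U_\rho(\mu)$. The second solves the transport equation with $\mu=0$. The two agree near the exit points, because $f$ vanishes there and the scalar $\lambda v$ contributes the same phase to both.

Near $Z$ choose a vector field $Y$ with $Yh=1$, parallel to $\partial/\partial p_z$ near the entrance points. Extend both symbols off $h=0$ to be constant along $Y$, and cut them off away from $Z$. They belong to $\Sigma$: by Duhamel's formula and unitarity, each derivative costs at most a factor $r$. Define

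$$w=\hat\Theta u,\qquad\tilde w=\hat{\tilde\Theta}u.$$

Near $Z$ the symbol $R=iX\Theta-\mathcal V\Theta$ vanishes on $h=0$. Since $Y\Theta=0$, we have $YR=i[Y,X]\Theta-(Y\mathcal V)\Theta$. Integrating along $Y$ gives $R=hq$ near $Z$, with $q\in r\Sigma$. Fact 1 now yields

$$H_{\mu\lambda}w=(\hat\Theta-\hbar\hat q)H_0u+O(\hbar^2r^2).$$

This is $O(\hbar\epsilon)$ on the slab. The same calculation applies to $H_{0\lambda}\tilde w$.

*Step 3: a trace estimate.* Let $y$ be $u_1$ or $u_2$. Suppose a fixed symbol $c$ vanishes on $\{h=0,\ z=z_\pm\}$ near the localization set of $y$. Since $p_z\ne0$ there, we can write $c=(z-z_\pm)c_1+hc_2$ near that set. For any $\Theta_1\in\Sigma$,

$$\hat c\,\hat\Theta_1y-(z-z_\pm)\hat c_1\hat\Theta_1y=\hat c_2\hat\Theta_1H_0y+O(\hbar r)=O(\hbar r).$$

The second term on the left vanishes on the face. Fact 3 gives

$$\big\|(\hat c\,\hat\Theta_1y)|_{\sigma_\pm}\big\|\lesssim\hbar^{1/2}r=\epsilon^{1/2}.\tag{5.2}$$

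*Step 4: the boundary data.* The maps $u\mapsto u^\uparrow$ and $u\mapsto u^\downarrow$ have principal symbols $\tfrac12(\omega^{1/2}\mp p_z\omega^{-1/2})$ at the crossings, where $\omega=(\xi^2+W)^{1/2}$. On $h=0$, therefore, the symbol of "in" vanishes near exit points, and the symbol of "out" vanishes near entrance points.

By (5.2), $u_2$ contributes $O(\epsilon^{1/2})$ to the incoming data of $w$ and $\tilde w$. Likewise $u_1$ contributes $O(\epsilon^{1/2})$ to their outgoing data. The outgoing contributions of $u_2$ agree up to $O(\hbar^\infty)$, since $\Theta=\tilde\Theta$ near the exit points.

It remains to find the incoming contribution of $u_1$. Take the support of $\chi$ small enough that both symbols are independent of $p_z$ where $u_1$ is localized. They then act separately at each $z$. On the entrance face they equal $1$ and $U_\rho(\mu)$, and they commute with $E^{\pm1}$ and $\hbar\partial_z$ up to $O(\hbar r)$. The contributions are thus $\psi+O(\hbar r)$ and $\hat U\psi+O(\hbar r)$. ∎

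### C. Exact Solutions for Most Values of the Cosmological Constant

With trapping, an approximate solution need not be close to an exact one. The next lemma shows that its boundary data are nevertheless correct for most nearby $\lambda$.

**Lemma 7.** *If $\|w\|\lesssim1$ and $\|H_{\mu\lambda}w\|\lesssim\hbar\epsilon$ on the slab, then*

$$\frac1\epsilon\int_{\lambda-\epsilon}^{\lambda+\epsilon}\|S(\mu,\lambda')\operatorname{in}w-\operatorname{out}w\|^2\,d\lambda'\lesssim\epsilon.$$

*Proof.* Let $\phi=\operatorname{in}w$, and let $u$ solve $H_{\mu,\lambda-i\epsilon}u=0$ with incoming data $\phi$. The difference $y=w-u$ has no incoming data, and $\|H_{\mu,\lambda-i\epsilon}y\|\lesssim\hbar\epsilon$. By (3.3),

$$\|\operatorname{out}y\|^2+2\epsilon v_0\|y\|^2\lesssim\epsilon\|y\|.$$

Hence $\|y\|\lesssim1$ and $\|\operatorname{out}y\|^2\lesssim\epsilon$. Consequently $\|u\|\lesssim1$, and (3.3) applied to $u$ gives $\|\phi\|^2-\|\operatorname{out}u\|^2\lesssim\epsilon$.

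The function $b(\lambda')=S(\mu,\lambda')\phi$ is bounded and holomorphic in the lower half-plane. It has norm $\|\phi\|$ on the real axis, and $b(\lambda-i\epsilon)=\operatorname{out}u$. This last value is the mean of $b$ with respect to the Poisson kernel $P(\lambda')=\epsilon/\pi[(\lambda'-\lambda)^2+\epsilon^2]$. The variance of $b$ is therefore

$$\int P(\lambda')\,\|b(\lambda')-\operatorname{out}u\|^2d\lambda'=\|\phi\|^2-\|\operatorname{out}u\|^2\lesssim\epsilon.$$

Since $P\ge1/(2\pi\epsilon)$ on the stated interval and $\operatorname{out}w=\operatorname{out}u+O(\epsilon^{1/2})$, the lemma follows. ∎

### D. Exact Solutions at a Fixed Cosmological Constant

**Lemma 8.** *Under (4.1), the hypotheses of Lemma 7 imply $\|S(\mu,\lambda)\operatorname{in}w-\operatorname{out}w\|\lesssim\epsilon$.*

*Proof.* We first show that every solution of $H_{\mu\lambda}y=0$ satisfies $\|y\|\lesssim\|\operatorname{out}y\|$.

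The equation is $(\hbar^2\partial_z^2-\hbar^2\Delta_x+\mathcal W)y=0$, with $\mathcal W=W+2\hbar\mathcal V$. Since $\mathcal W=W+O(\hbar^{1/2})$ together with its derivatives, (4.1) holds for $\mathcal W$ with $c/2$ in place of $c$.

For a constant $L\ge1$, put $\Lambda_L=(1-\hbar^2\Delta_x/L^2)^{-1/4}$ and $y_1=\Lambda_Ly$. Then $y_1$ obeys the same equation with right side $\hbar\mathcal Ry_1$, where

$$\hbar\mathcal R=[\mathcal W,\Lambda_L]\Lambda_L^{-1},\qquad\|\mathcal R\|\lesssim1/L.$$

The bound follows from the symbol calculus with $\hbar/L$ as the small parameter. At each $z$ define

$$\mathcal N=\|\hbar\partial_zy_1\|^2+\|\hbar\nabla_xy_1\|^2+\langle y_1,\mathcal Wy_1\rangle.$$

Its derivative is $\langle y_1,(\partial_z\mathcal W)y_1\rangle+2\operatorname{Re}\langle\hbar\partial_zy_1,\mathcal Ry_1\rangle$. For a sufficiently large fixed $L$, (4.1) gives

$$\pm\partial_z\big(e^{\pm\ell z}\mathcal N\big)\gtrsim\|\hbar\partial_zy_1\|^2+\|\hbar\nabla_xy_1\|^2+\|y_1\|^2\ge\|y(z)\|^2.$$

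On the faces, ellipticity of $E$ gives $|\mathcal N|\lesssim\|y^\uparrow\|^2+\|y^\downarrow\|^2$. Integrating in $z$ and using unitarity proves the claim.

Now apply (3.2) to $y$ and $w$:

$$\big|\langle\operatorname{out}y,\;\operatorname{out}w-S\operatorname{in}w\rangle\big|=\hbar^{-1}|(y,H_{\mu\lambda}w)|\lesssim\epsilon\,\|\operatorname{out}y\|.$$

The datum $\operatorname{out}y$ is arbitrary, which proves the lemma. ∎

### E. Completion of the Proof

Apply Lemma 7 to $w$ at $(\mu,\lambda)$ and to $\tilde w$ at $(0,\lambda)$. By Lemma 6 and unitarity,

$$\int_{\lambda-\epsilon}^{\lambda+\epsilon}\|S(\mu,\lambda')\psi-S(0,\lambda')\hat U\psi\|^2d\lambda'\lesssim\epsilon^2.$$

Cover $[-1,1]$ by $O(1/\epsilon)$ such intervals, and put

$$g(\mu,\lambda)=\mathcal TS(0,\lambda)^\dagger S(\mu,\lambda)\psi-U_\rho(\mu)\,\mathcal T\psi.$$

Use (5.1), and note that $\mathcal T\psi$ is $O(\hbar^\infty)$ away from $K$. We obtain $\int_{-1}^1\|g\|^2d\lambda\lesssim\epsilon$ when $\epsilon\le1$. For every other $\mu$, unitarity gives $\|g\|\le2$. Thus, for all $\mu$,

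$$\int_{-1}^1\|g(\mu,\lambda)\|^2d\lambda\lesssim\min\{\hbar(1+|\mu|^2),1\}.\tag{5.3}$$

But $\mathcal E=g_B$. Lemma 1, applied in the Hilbert space $L^2(d\lambda;L^2(\Gamma;\mathcal M))$, proves (i) and the estimate in (ii).

That estimate is summable over $\hbar=2^{-j}$. The error therefore tends to zero $\nu$-almost everywhere for every admissible $\nu$, and Frostman's lemma gives the rest of (ii).

Under (4.1), Lemma 8 replaces Lemma 7, and (5.3) holds at each $\lambda$ without the integral. This proves (iii). ∎

## VI. Summation

- Sharp partitions of paths by integrals along them define a decoherence functional for almost every placement of the cells. In minisuperspace it is positive, normalized and compatible with the constraint.

- The branches approach those of matter theory on an ensemble of classical spacetimes. The mean-square error is at most of order $\hbar^{1/2}$ times the perimeter of the cell.

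- The decoherence of geometries, the flux rule and the matter decoherence functional all follow from this one estimate, for every initial state localized on regular trajectories.

- The Zeno effect does not prevent a classical limit for sharp classes of paths. It concerns exceptional placements of their walls.

The result has definite limits. It treats homogeneous geometries with a flat supermetric, finitely many matter states, and smooth bounded coefficients. The lapse integral is defined through its Feynman boundary problem. We have not shown that any preassigned placement is unexceptional, and we do not claim that the power $\hbar^{1/4}$ in (4.2) is optimal. Equation (1.1) for full general relativity remains formal.

## Notation and Conventions

The parameter $\hbar$ is dimensionless. Inner products are linear in the second argument. A hat on a symbol denotes Weyl quantization, and $\mathbf T$ denotes time ordering. $|B|$ is Lebesgue measure and $\operatorname{Per}B$ is perimeter.

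Constants in $\lesssim$ and $O(\cdot)$ are independent of $\hbar$, $\mu$ and $\lambda$. They may depend on the model, on $K$, and on the localization bounds for $\psi$. In Lemma 1(b), Theorem 4(ii) and Corollary 5 they may also depend on the cells, on $s$, and on the bounded set of placements.
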